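\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\standing}[1]{\par\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\par\medskip}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Cubulating Dehn fillings]{Cubulating Dehn fillings: a short proof of the relative version of Agol's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oreg\'on-Reyes and Groves--Manning proved that a cocompactly cubulated relatively hyperbolic group is virtually special, provided its peripheral subgroups satisfy a necessary separability condition. We give a short proof. We choose Dehn fillings which act \emph{properly} on CAT$(0)$ cube complexes, so that Agol's theorem applies to them directly. This removes the need for improper actions and for relative hierarchies.
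\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{cubulated} if it acts properly and cocompactly on a CAT$(0)$ cube complex. The action is \emph{virtually co-special} if some finite index subgroup acts freely, with a quotient that is special in the sense of Haglund--Wise \cite{HW08}: it admits a local isometry to the Salvetti complex of a right-angled Artin group. Agol \cite{Agol} proved that every cubulation of a hyperbolic group is virtually co-special. Since every group is hyperbolic relative to itself, a relative version of his theorem needs a hypothesis on the peripheral subgroups.

\subsection{Main results}
Let $(G,\mc P)$ be relatively hyperbolic, and let $G$ act properly and cocompactly on a CAT$(0)$ cube complex $X$.

\begin{assumption}\label{ass:sep}
Whenever $P\in\mc P$ and $S_1,S_2$ are stabilizers of hyperplanes of $X$, the set $(S_1\cap P)(S_2\cap P)$ is separable in $P$.
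\end{assumption}

The case $S_1=S_2$ says that $S_1\cap P$ is separable, so this combines the two assumptions made in \cite{GM22}. Our purpose is to give a new proof of the following.

\begin{thmA}[{\cite[Theorem 1.2]{Reyes}, \cite[Theorem A]{GM22}}]\label{t:special}
Under Assumption~\ref{ass:sep}, the action of $G$ on $X$ is virtually co-special.
\end{thmA}

Most of the work goes into the next result, whose proof does not use Agol's theorem.

\begin{thmA}\label{t:fill}
Under Assumption~\ref{ass:sep}, for each finite set $F\subset G\setminus\{1\}$ there are finite index subgroups $N_P\trianglelefteq P$ $(P\in\mc P)$, disjoint from $F$, so that the quotient of $G$ by the normal closure of $\bigcup N_P$ is hyperbolic and cubulated.
\end{thmA}

\subsection{Relationship to earlier work}
Oreg\'on-Reyes \cite{Reyes} proves Theorem~\ref{t:special} by extending Agol's coloring argument and Wise's hierarchy theorem to the relative setting, using Einstein's relative malnormal special quotient theorem. Groves and Manning \cite{GM22} merge hyperplanes along peripheral subcomplexes to get an improper action of $G$ on a new cube complex. They determine its cell stabilizers, pass the action to Dehn fillings, and apply their extension \cite[Theorem D]{GM23} of the theorems of Agol and Wise. Results on wide fillings then return separability to $G$.

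We keep from \cite{GM22} the plan of merging hyperplanes and then separating double cosets in a hyperbolic filling. Because our action is proper, there are no cell stabilizers to determine, and Agol's theorem replaces \cite[Theorem D]{GM23}. We use no combination theorem and no theory of wide fillings. Agol's theorem, which is the case $\mc P=\emptyset$, is quoted and not reproved. The other quoted results are stated where they are needed, and none comes from \cite{Reyes,GM22,GM23}.

Several of our methods are borrowed, although we prove the versions we use. Superconvex subcomplexes, and walls generated by wallspace structures on relators, belong to Wise's cubical small cancellation theory. In particular Proposition~\ref{p:proper} is modeled on his properness criterion \cite[Theorem 5.44]{Wise} (see also \cite[Section 3]{FW}). Walls coming from mod $2$ homology covers appear in \cite{Wise}, and for graphs in \cite{AGS}. Finite quotients compatible with commuting retractions were exploited by Minasyan \cite[Section 4]{Min12}. Lemma~\ref{l:gate}(3) is a form of Behrstock's inequality \cite{Beh}. The proof of Lemma~\ref{l:green} is a cubical version of the windmill argument of Dahmani--Guirardel--Osin \cite[Section 5]{DGO} (compare \cite{CM}), and its application follows the shortening arguments of \cite{AGM,GM23}. The ingredient which we believe to be new is Proposition~\ref{p:classes}.

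\subsection{The strategy}
Each $P\in\mc P$ acts virtually co-specially on a convex subcomplex $Y_P$. We construct a finite quotient $N_P\backslash Y_P$ and sort its hyperplanes into walls. The hyperplanes in a wall are very far apart, and yet any two moderately distant vertices are separated by a wall which passes near neither of them. These walls extend to the quotient of $X$ by the filling kernel. The first property makes the extended walls quasi-convex. The second ensures that each long passage of a geodesic through a peripheral complex contributes a wall separating the endpoints of the geodesic. This gives properness.

\subsection{Outline and conventions}
Section~\ref{s:special} concerns special actions only. Section~\ref{s:filling} defines the filling and proves a Greendlinger lemma for it. Theorems~\ref{t:fill} and~\ref{t:special} are proved in Sections~\ref{s:walls} and~\ref{s:end}.

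We discard the finite members of $\mc P$, which does not affect relative hyperbolicity. Points of a cube complex are always vertices, and distances are measured in the $1$--skeleton. The carrier of a hyperplane $H$ is written $\wh H$. For a set $U$ of hyperplanes, $\wh U$ is the union of their carriers. We say that $U$ \emph{crosses} a subcomplex if one of its members does, and that $U$ crosses another such set $U'$ if a member of $U$ crosses a member of $U'$.

Let $Y$ be a convex subcomplex of a CAT$(0)$ cube complex. We identify its hyperplanes with the hyperplanes that cross it. If two of these cross, they do so in $Y$. Write $\pi_Y$ for the nearest vertex projection, and put
\[ d_Y(x,y)=d(\pi_Y(x),\pi_Y(y)). \]
We use the following standard facts freely (see \cite[Section 2]{BHS}).
\begin{itemize}
\item A hyperplane separates $x$ from $\pi_Y(x)$ exactly when it separates $x$ from $Y$. The map $\pi_Y$ is constant on geodesics from $x$ to $\pi_Y(x)$.
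\item A hyperplane separates $\pi_Y(x)$ from $\pi_Y(y)$ exactly when it crosses $Y$ and separates $x$ from $y$. So $\pi_Y$ is $1$--Lipschitz, and preimages of convex sets are convex.
\item If a convex subcomplex $B$ meets $Y$, then $\pi_Y(B)=B\cap Y$. In particular $d(p,B)=d(p,B\cap Y)$ for $p\in Y$.
\item If $B$ is convex and $d(Y,B)=\ell$, there is an isometrically embedded product $\pi_Y(B)\times[0,\ell]$ with one end in $Y$ and the other in $B$.
\end{itemize}

\section{Special actions}\label{s:special}

\subsection{A criterion for specialness}
The following variant of the Haglund--Wise criterion \cite[Corollary 4.3]{HW10} will be applied first to the peripheral subgroups and later to $G$.

\begin{definition}
A partition of the hyperplanes of a CAT$(0)$ cube complex is \emph{special} if the following holds whenever $H_1\ne H_2$ have intersecting carriers and lie in parts $U_1,U_2$. The parts $U_1$ and $U_2$ are distinct, and they cross only if $H_1$ and $H_2$ cross.
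\end{definition}

\begin{lemma}\label{l:criterion}
Let $\Gamma$ act properly and cocompactly on a CAT$(0)$ cube complex, preserving a special partition. If $\Stab(U)\Stab(U')$ is separable for all parts $U,U'$, then the action is virtually co-special.
\end{lemma}

\begin{proof}
There are finitely many orbits of pairs $H_1\ne H_2$ with intersecting carriers, and hence finitely many orbits of crossing pairs of parts. Given such $H_i\in U_i$, the set $\{g\mid gU_2=U_1\}$ is empty or a coset of $\Stab(U_2)$. The set $\{g\mid gU_2\text{ crosses }U_1\}$ is a finite union of double cosets
\[ \Stab(U_1)\,a\Stab(U_2)=\Stab(U_1)\Stab(aU_2)\,a. \]
Both sets are therefore separable. The first omits $1$, and so does the second unless $H_1$ crosses $H_2$. It follows that there is a finite index $\Gamma_1\trianglelefteq\Gamma$ whose orbits of hyperplanes form a special partition.

For each of the finitely many $\Gamma_1$--orbits $O$, counting the members of $O$ which separate $v$ from $gv$ gives a homomorphism $\Gamma_1\to\mathbb Z/2$, independent of $v$. Let $\Gamma_2$ be the intersection of the kernels. If $g\in\Gamma_1$ exchanges the sides of $H\in O$ and $v\in\wh H$, then $H$ is the only member of $O$ separating $v$ from $gv$, as any other would cross $H$. So no element of $\Gamma_2$ exchanges the sides of a hyperplane.

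If $g\in\Gamma_2$ stabilizes a cube, it preserves each hyperplane through that cube together with its sides, so it fixes a vertex. The edges at a vertex are dual to distinct orbits, so $g$ fixes the neighbors of any fixed vertex, and thus acts trivially. Hence $\Gamma_2$ acts freely modulo the finite kernel $\Phi$ of its action. In the quotient, hyperplanes are embedded and two-sided, and neither self-osculate nor inter-osculate. So the quotient is special \cite{HW08}.

It remains to remove $\Phi$. Fundamental groups of compact special complexes are good in the sense of Serre \cite[Proposition 3.8]{MZ}, and a finite normal subgroup with good quotient injects into the profinite completion \cite[I.2.6, Exercise 2]{Serre}. So some finite index subgroup of $\Gamma_2$ meets $\Phi$ trivially.
\end{proof}

\subsection{Sparse walls in a finite cover}
The important feature of the next statement is that $L$ does not depend on $R$.

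\begin{proposition}\label{p:classes}
Let $P$ act properly, cocompactly and virtually co-specially on a CAT$(0)$ cube complex $Y$, and let $r\in\mathbb N$. There is $L$ so that for every sufficiently large integer $R$ there are a finite index subgroup $N\trianglelefteq P$ and a $P$--invariant partition of the hyperplanes of $Y$ into \emph{classes}, with the following properties.
\begin{enumerate}
\item $d(p,np)\ge R$ for all $p\in Y$ and $n\in N\setminus\{1\}$.
\item Each class is $N$--invariant, and for $p\in Y$ and $n\in N$ an even number of its members separate $p$ from $np$.
\item Distinct members $E,E'$ of a class satisfy $d(\wh E,\wh{E'})\ge R$.
\item If $\wh E_1$ and $\wh E_2$ come within $r$ of a common vertex, and the classes of $E_1$ and $E_2$ cross, then $E_1$ and $E_2$ cross.
\item If $d(p,Nq)>L$, there is a class $\sigma$ with $d(\wh\sigma,\{p,q\})>r$, an odd number of whose members separate $p$ from $q$.
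\end{enumerate}
\end{proposition}

\begin{proof}
Let $P_0\trianglelefteq P$ have finite index and act freely with special quotient. Let $S$ be the set of hyperplanes of $P_0\backslash Y$, each given a co-orientation. Let $A$ be the right-angled Artin group on $S$ in which crossing hyperplanes commute, and let $\Sigma$ be the universal cover of its Salvetti complex, with vertex set $A$. By \cite[Sections 4 and 6]{HW08}, $P_0$ embeds as a separable subgroup of $A$, and $Y$ embeds $P_0$--equivariantly as a convex subcomplex of $\Sigma$ containing $1$.

Each $\gamma\in P$ permutes $S\cup S^{-1}$, inducing an automorphism $\alpha_\gamma$ of $A$. The formula $g\mapsto\gamma(1)\alpha_\gamma(g)$ extends the action of $\gamma$ from $Y$ to $\Sigma$. This extension normalizes every characteristic subgroup of $A$.

\smallskip
\emph{The construction.} Put $L=4(r+1)|S|$ and let $R\ge L+r+1$. Let $M$ be the intersection of all subgroups of $A$ of index at most $m$. It has finite index, and every endomorphism of $A$ maps it into itself. Choose $m$ so large that
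\begin{enumerate}
\item[(a)] $M$ has no nontrivial element of length at most $8R$; and
\item[(b)] every $a\in M$ with $d(Y,aY)\le L$ lies in $P_0$.
\end{enumerate}
Condition (a) can be met because $A$ is residually finite. Condition (b) can be met because $P_0$ is separable and $\{a\in A\mid d(Y,aY)\le L\}$ is a finite union of double cosets of $P_0$.

Two hyperplanes of $Y$ are in the same class if they are in the same $M$--orbit in $\Sigma$. For $g,h\in A$, let $\chi(g,h)$ be the formal mod $2$ sum of the $M$--orbits of the hyperplanes separating $g$ from $h$. It is $M$--invariant, and $\chi(g,h)+\chi(h,h')=\chi(g,h')$. So $a\mapsto\chi(g,ag)$ is a homomorphism from $M$ to a finite group, independent of $g$. Let $N$ be the intersection of its kernel with $P_0$. As $P$ normalizes $M$ and $P_0$, it permutes the classes and normalizes $N$. Property (2) holds by construction, and (1) follows from (a).

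\smallskip
\emph{Properties (3) and (4).} For $I\subseteq S$ let $\rho_I\colon A\to A_I=\langle I\rangle$ be the retraction killing the other generators. It descends to $A/M$. We claim that
\begin{equation}\label{e:short}
|w|\le2R\ \text{ and }\ w\in MA_IA_J\quad\Longrightarrow\quad w\in A_IA_J .
\end{equation}
Set $w'=\rho_I(w)^{-1}w$ and $w''=\rho_J(w')^{-1}w'$. Then $w\in A_IA_J$ if and only if $w''=1$. The same computation in $A/M$ shows that $w\in MA_IA_J$ implies $w''\in M$. Since $|w''|\le4|w|$, the claim follows from (a).

For $s\in S$, the hyperplanes labeled $s$ are the edges of a tree $T_s$ with vertex set $A/A_{S\setminus\{s\}}$. Collapsing the edges with other labels gives a map $\Sigma^{(1)}\to T_s$. Let $\Theta_s=M\backslash T_s$. Applying \eqref{e:short} with $I=\emptyset$ and $J=S\setminus\{s\}$ shows:
\begin{equation}\label{e:tree}
\text{the image in $T_s$ of any $R$--ball is a subtree which embeds in $\Theta_s$.}
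\end{equation}
Two hyperplanes whose carriers are less than $R$ apart are dual to edges of a single $R$--ball, so \eqref{e:tree} gives (3).

The hyperplanes dual to $(g,gs)$ and $(h,ht)$ cross exactly when $s$ and $t$ are adjacent in the defining graph and $g^{-1}h\in A_{\mathrm{lk}(s)}A_{\mathrm{lk}(t)}$. If their $M$--orbits cross, then $s,t$ are adjacent and $g^{-1}h\in MA_{\mathrm{lk}(s)}A_{\mathrm{lk}(t)}$. In the situation of (4) we may take $|g^{-1}h|\le2r+2$, so \eqref{e:short} gives (4).

\smallskip
\emph{Property (5).} Suppose there is no such class for $p,q$. We show that $d(p,Nq)\le L$. The terms of $\chi(p,q)$ labeled $s$ form a mod $2$ chain $\chi_s(p,q)$ in $\Theta_s$, whose boundary is the sum of the images of $p$ and $q$. By supposition, this chain is supported in the images of the $(r+1)$--balls about $p$ and $q$. These two images must meet, since a single vertex is not a boundary.

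Let $u$ be the image of $p^{-1}q$ in $A/M$, and let $\delta_s$ be the endomorphism of $A/M$ induced by $\rho_{S\setminus\{s\}}$. We have just found $b,c\in A/M$ of word length at most $r+1$ so that $b^{-1}uc$ is fixed by $\delta_s$. That is,
\[ u=\bigl(b\,\delta_s(b)^{-1}\bigr)\,\delta_s(u)\,\bigl(\delta_s(c)\,c^{-1}\bigr). \]
Write $S=\{s_1,\dots,s_k\}$ and apply $\delta_{s_1}\cdots\delta_{s_{i-1}}$ to the equation for $s_i$. These maps do not increase word length, so
\[ |\delta_{s_1}\cdots\delta_{s_{i-1}}(u)|\le|\delta_{s_1}\cdots\delta_{s_i}(u)|+4(r+1). \]
As $\delta_{s_1}\cdots\delta_{s_k}$ is trivial, summing over $i$ gives $|u|\le L$. Hence $d(p,aq)\le L$ for some $a\in M$, and $a\in P_0$ by (b).

Finally, $\chi_s(q,aq)=\chi_s(q,p)+\chi_s(p,aq)$ is a cycle. Balls of equal radius about $q$ and $aq$ have the same image in $\Theta_s$, so this cycle is supported in the image of the $(L+r+1)$--ball about $p$. By \eqref{e:tree} that image is a tree, so the cycle is zero. This holds for every $s$, so $a\in N$.
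\end{proof}

\section{Peripheral complexes and the filling}\label{s:filling}

\standing{From now on $(G,\mc P)$ and $X$ are as in the introduction, and Assumption~\ref{ass:sep} is in force.}

\subsection{Peripheral complexes}
A \emph{core} for $P\in\mc P$ is a convex subcomplex of $X$ on which $P$ acts cocompactly. We need three facts about cores.
\begin{enumerate}
\item[(i)] Every finite subset of $X$ lies in a core for $P$ \cite[Theorem 1.1]{SW}.
\item[(ii)] For each core $Z$ there is $\mu\in\mathbb N$ so that $(3,0)$--quasi-geodesics with endpoints in $Z$ stay within $\mu$ of $Z$ \cite[Lemma 4.15]{DS}.
\item[(iii)] Given a core $Y_P$ for each $P$, the intersections $gY_P\cap g'Y_{P'}$ with $gP\ne g'P'$ have uniformly bounded diameter \cite[Theorem 4.1]{DS}.
\end{enumerate}

\begin{lemma}\label{l:cores}
There are cores $Y_P$ and an integer $C\geq 1$ with the following property. If $Y$ is a translate of some $Y_P$, then $\diam\pi_Y(B)\le C$ whenever $B$ is the carrier of a hyperplane not crossing $Y$, a convex subcomplex disjoint from $Y$, or a translate of some $Y_{P'}$ different from $Y$.
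\end{lemma}

\begin{proof}
Take a core $Z$ for $P$, with $\mu$ as in (ii). By (i) there is a core $Y=Y_P$ containing the $(\mu+1)$--neighborhood of $Z$. If $H$ does not cross $Y$, then $d(\wh H,Z)>\mu$. If also $\diam\pi_Z(\wh H)>\mu$, there would be an isometrically embedded square grid of side $\mu+1$, with one side in $Z$ and the opposite side at distance $\mu+1$ from $Z$. The path along the three sides not in $Z$ would contradict (ii). So $\diam\pi_Z(\wh H)\le\mu$. Since $\pi_Z\pi_Y=\pi_Z$ and $Y$ lies in a bounded neighborhood of $Z$, this bounds $\diam\pi_Y(\wh H)$.

If $B$ is convex and disjoint from $Y$, some hyperplane $H$ separates them, and then $\pi_Y(B)\subseteq\pi_Y(\wh H)$. If $B\ne Y$ is a translate of $Y_{P'}$ meeting $Y$, then $\pi_Y(B)=B\cap Y$ is bounded by (iii).
\end{proof}

We call the translates of the $Y_P$ \emph{peripheral complexes}, and reserve the letter $Y$ for them. They are unbounded, so by (iii) distinct cosets $gP$ give distinct complexes $gY_P$.

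\begin{lemma}\label{l:gate}
Let $x,y\in X$.
\begin{enumerate}
\item If $d_Y(x,y)>C$, then $d(x,y)=d(x,Y)+d_Y(x,y)+d(y,Y)$. Thus some geodesic from $x$ to $y$ passes through $\pi_Y(x)$ and then $\pi_Y(y)$.
\item If moreover $g\in\Stab(Y)$ and $d_Y(x,gy)<d_Y(x,y)$, then $d(x,gy)<d(x,y)$.
\item If $Y'\ne Y$ and $\pi_{Y'}(x)\notin\pi_{Y'}(Y)$, then $\pi_Y(Y')$ lies in the $2C$--ball about $\pi_Y(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Concatenate geodesics through $x,\pi_Y(x),\pi_Y(y),y$. A hyperplane $H$ crossed twice would separate $Y$ from both $x$ and $y$. Then $\pi_Y(\wh H)$ would contain both projections, contrary to Lemma~\ref{l:cores}.

(2) Compare (1) with $d(x,gy)\le d(x,Y)+d_Y(x,gy)+d(y,Y)$.

(3) No geodesic from $x$ to $\pi_{Y'}(x)$ meets $Y$, since $\pi_{Y'}$ is constant along it. By (1), $d_Y(x,\pi_{Y'}(x))\le C$. Now use $\diam\pi_Y(Y')\le C$.
\end{proof}

\subsection{Chains}
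One local-to-global lemma will control both the filling kernel and the walls.

\begin{definition}
A \emph{chain} is a sequence $B_0,Y_1,B_1,\dots,Y_m,B_m$ of convex subcomplexes, with $m\ge0$, so that each $Y_i$ is a peripheral complex meeting $B_{i-1}$ and $B_i$, consecutive $Y_i$ are distinct, and $d(B_{i-1},B_i)>5C$.
\end{definition}

\begin{lemma}\label{l:chain}
Given a chain, let $x\in B_0$ and $y\in B_m$.
\begin{enumerate}
\item Suppose $Y_0$ meets $B_0$, and $Y_0\ne Y_1$ if $m\ge1$. Then $d(\pi_{Y_0}(y),B_0)\le2C$, and $y\notin Y_0$ if $m\ge1$.
\item $d(\pi_{Y_i}(x),B_{i-1})\le2C$ and $d(\pi_{Y_i}(y),B_i)\le2C$ for $1\le i\le m$.
\item If $Y\notin\{Y_1,\dots,Y_m\}$ and $\diam\pi_Y(B_i)\le C$ for all $i$, then $d_Y(x,y)\le5C$.
\item Some geodesic from $x$ to $y$ stays within $3C$ of the union of the chain.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $m=0$ then $\pi_{Y_0}(y)\in B_0$. If $m\ge1$ then $\pi_{Y_1}(y)$ is within $2C$ of $B_1$, by induction. The set $\pi_{Y_1}(Y_0)$ meets $B_0$ and has diameter at most $C$, so it does not contain $\pi_{Y_1}(y)$. Hence $y\notin Y_0$, and by Lemma~\ref{l:gate}(3) all of $\pi_{Y_0}(Y_1)$ is within $2C$ of $\pi_{Y_0}(y)$. This set also meets $B_0$.

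(2) Apply (1) to subchains and their reverses.

(3) By (2) we have $d_{Y_i}(x,y)>C$, so $\pi_{Y_i}(Y)$ omits $\pi_{Y_i}(x)$ or $\pi_{Y_i}(y)$. By Lemma~\ref{l:gate}(3), each term of the sequence $\{x\},Y_1,\dots,Y_m,\{y\}$ therefore projects into the $2C$--ball about $\pi_Y(x)$ or into the $2C$--ball about $\pi_Y(y)$. Some term projects into the first ball while the next projects into the second. One of the $B_i$ meets both terms, so $d_Y(x,y)\le2C+C+2C$.

(4) Put $q_0=x$ and $p_{m+1}=y$, and for $1\le i\le m$ put $q_i=\pi_{Y_i}(y)$ and $p_i=\pi_{Y_i}(q_{i-1})$. Then $d(q_i,B_i)\le2C$. Also $d(p_i,B_{i-1})\le C$, since $p_1\in B_0$ and $\pi_{Y_i}(Y_{i-1})$ meets $B_{i-1}$ for $i>1$. So $d_{Y_i}(q_{i-1},y)=d(p_i,q_i)>C$. Applying Lemma~\ref{l:gate}(1) repeatedly gives a geodesic through $q_0,p_1,q_1,\dots,q_m,p_{m+1}$. From $p_i$ to $q_i$ it lies in $Y_i$. From $q_i$ to $p_{i+1}$ it stays within $3C$ of $B_i$, because a hyperplane separating one of these vertices from $B_i$ separates $q_i$ or $p_{i+1}$ from $B_i$.
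\end{proof}

\subsection{The filling}
The partition of the hyperplanes of $Y_P$ into singletons is special. So by Assumption~\ref{ass:sep} and Lemma~\ref{l:criterion}, $P$ acts virtually co-specially on $Y_P$. Fix $L\ge4C$ which satisfies Proposition~\ref{p:classes} with $r=2C$ for every $P$. Fix $D$ bounding the diameter of the convex hull of any subset of $X$ of diameter at most $5C+2$. (There are finitely many orbits of such subsets, and their hulls are finite.)

For a large integer
\[ R>2D+14C+L, \]
Proposition~\ref{p:classes} gives subgroups $N_P\trianglelefteq P$ and classes of hyperplanes of $Y_P$. Translating these by $G$ gives, for each peripheral complex $Y$, a well-defined subgroup $N_Y\trianglelefteq\Stab(Y)$ and a partition of the hyperplanes crossing $Y$ into \emph{$Y$--classes}. Let $K$ be the subgroup generated by all the $N_Y$, which is the normal closure of $\bigcup N_P$, and let $\ol G=G/K$.

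By the Dehn filling theorem \cite[Theorem 1.1 and Corollary 1.2]{Osin}, there is a finite set $F_0\subset G\setminus\{1\}$ so that filling along finite index normal subgroups disjoint from $F_0$ always gives a hyperbolic group. By Proposition~\ref{p:classes}(1), the $N_P$ avoid any given finite subset of $G\setminus\{1\}$ once $R$ is large.

\standing{Fix $R$ as above, so large that $\ol G$ is hyperbolic and the $N_P$ avoid the set $F$ of Theorem~\ref{t:fill}. Then fix an upper bound $\Delta$ for the diameters of the quotients $N_P\backslash Y_P$.}

If $n\in N_Y\setminus\{1\}$ then $d_Y(x,y)+d_Y(x,ny)\ge R$. So for such $n$, Lemma~\ref{l:gate}(2) gives
\begin{equation}\label{e:shorten}
d_Y(x,ny)<R/2\quad\Longrightarrow\quad d(x,ny)<d(x,y).
\end{equation}

\begin{lemma}[Greendlinger lemma]\label{l:green}
For each $x\in X$ and $k\in K\setminus\{1\}$ there are $Y$ and $n\in N_Y\setminus\{1\}$ so that $d_Y(x,nkx)\le D+2C$.
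\end{lemma}

\begin{proof}
Start with $Z_0=\{x\}$ and $K_0=\{1\}$. Let $K_{j+1}$ be generated by the $N_Y$ for which $Y$ meets $Z_j$, and let $Z_{j+1}$ be the convex hull of the $1$--neighborhood of $K_{j+1}Z_j$. Then $Z_j$ is $K_j$--invariant, the $Z_j$ increase to $X$, and the $K_j$ increase to $K$. We prove by induction that
\begin{equation}
\text{for every $Y$, either $N_Y\le K_j$ or $\diam\pi_Y(Z_j)\le D$.}\tag{$*_j$}
\end{equation}
This is clear for $j=0$. Assume $(*_j)$ and let $g\in K_{j+1}$. Writing $g$ as a product of generators gives cosets $K_j=g_0K_j,\dots,g_mK_j=gK_j$ in $K_{j+1}$, where $g_iK_j=n_ig_{i-1}K_j$, $n_i\in N_{Y_i}$, and $Y_i$ meets $g_{i-1}Z_j$. Take such a sequence with $m$ minimal, and put $B_i=g_iZ_j$. By minimality, consecutive $Y_i$ are distinct, and $g_{i-1}^{-1}n_ig_{i-1}\notin K_j$. So $(*_j)$, applied to $g_{i-1}^{-1}Y_i$, gives $\diam\pi_{Y_i}(B_{i-1})\le D$. Since $B_i=n_iB_{i-1}$, projecting to $Y_i$ shows that $d(B_{i-1},B_i)\ge R-D>5C$. We have obtained a chain from $Z_j$ to $gZ_j$.

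Now suppose $N_Y\not\le K_{j+1}$. Then $Y$ is disjoint from $K_{j+1}Z_j$. Any two vertices of this set lie at the ends of a $K_{j+1}$--translate of a chain as above, so $\diam\pi_Y(K_{j+1}Z_j)\le5C$ by Lemmas~\ref{l:cores} and~\ref{l:chain}(3). Hence $\pi_Y(Z_{j+1})$ lies in the convex hull of a set of diameter at most $5C+2$. This proves $(*_{j+1})$.

Finally choose $j$ with $k\in K_{j+1}\setminus K_j$, and take the chain for $g=k$. It has $m\ge1$. By Lemma~\ref{l:chain}(2), $\pi_{Y_1}(kx)$ is within $2C$ of $B_1\cap Y_1=n_1(Z_j\cap Y_1)$. The set $Z_j\cap Y_1$ contains $\pi_{Y_1}(x)$ and has diameter at most $D$. So we may take $Y=Y_1$ and $n=n_1^{-1}$.
\end{proof}

\section{A wallspace for the filled group}\label{s:walls}

\subsection{Walls in $X$}
Declare two hyperplanes related if they lie in a common $Y$--class for some $Y$. A \emph{wall} is a class of the equivalence relation which this generates. The partition into walls is $G$--invariant.

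\begin{lemma}\label{l:wall}
Let $W$ be a wall.
\begin{enumerate}
\item If $H,H'\in W$ are distinct, then $H$ crosses some $Y$ with $d_Y(a,b)\ge R-2C$ for all $a\in\wh H$ and $b\in\wh{H'}$.
\item If $W$ does not cross $Y$, then $\diam\pi_Y(\wh W)\le5C$.
\item If $W$ crosses $Y$, then its members crossing $Y$ form a single $Y$--class $\sigma$. Moreover $N_Y$ stabilizes $W$, and $\pi_Y(\wh W)$ lies in the $2C$--neighborhood of $\wh\sigma$.
\item Any two vertices of $\wh W$ are joined by a geodesic which stays within $3C+\Delta$ of $\wh W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $H,H'\in W$, take a shortest sequence $H=H_0,\dots,H_m=H'$ in which $H_{i-1}$ and $H_i$ lie in a common $Y_i$--class. Consecutive $H_i$ are distinct, as are consecutive $Y_i$. By Proposition~\ref{p:classes}(3) we have $d(\wh H_{i-1},\wh H_i)\ge R$, so $\wh H_0,Y_1,\dots,Y_m,\wh H_m$ is a chain. Part (1) follows from Lemma~\ref{l:chain}(2) with $Y=Y_1$, since $\pi_{Y_1}(a)\in\wh H_0$. Part (2) follows from Lemmas~\ref{l:cores} and~\ref{l:chain}(3).

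For (3), let $\sigma\subseteq W$ be a $Y$--class. Since $N_Y$ stabilizes $\sigma$, it stabilizes $W$. Given $H'\in W$, take a shortest sequence from $\sigma$ to $H'$. If $m\ge1$ then $Y_1\ne Y$. Lemma~\ref{l:chain}(1), with $Y_0=Y$, shows that $\pi_Y(\wh{H'})$ lies within $2C$ of $\wh\sigma$, and that $\wh{H'}$ misses $Y$ unless $H'\in\sigma$.

For (4), each vertex of $Y_i$ is within $\Delta$ of $N_{Y_i}\wh H_i\subseteq\wh W$. Now apply Lemma~\ref{l:chain}(4).
\end{proof}

\subsection{Walls in the quotient}
The group $\ol G$ acts properly and cocompactly on the graph $\ol X=K\backslash X^{(1)}$, which is therefore hyperbolic. Call a pair $(a,b)$ of vertices of $X$ \emph{taut} if $d(a,b)=d(a,Kb)$. This says that geodesics from $a$ to $b$ project to geodesics of $\ol X$. In particular any two vertices on such a geodesic again form a taut pair.

\begin{lemma}\label{l:taut}
Let $W$ be a wall and $k\in K$. If there is a taut pair $(a,b)$ with $a\in\wh W$ and $b\in k\wh W$, then $kW=W$.
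\end{lemma}

\begin{proof}
Without changing $kW$, choose $k$ so that $b'=k^{-1}b\in\wh W$ is as close as possible to $b$. Suppose $k\ne1$. Lemma~\ref{l:green} gives $n\in N_Y\setminus\{1\}$ with $d_Y(b,nb')\le D+2C$, and then $d(b,nb')<d(b,b')$ by \eqref{e:shorten}. If $W$ crosses $Y$, then $kn^{-1}W=kW$, contradicting the choice of $k$. Otherwise $d_Y(a,b')\le5C$ by Lemma~\ref{l:wall}(2), so $d_Y(b,na)\le D+7C<R/2$. Then $d(b,na)<d(b,a)$ by \eqref{e:shorten}, contradicting tautness.
\end{proof}

Let $KW$ denote the union of the $K$--translates of a wall $W$. Choose $f\colon X^{(0)}\to\mathbb Z/2$ which changes value exactly across the hyperplanes in $KW$. For $n\in N_Y$, the difference $f(nx)-f(x)$ is independent of $x$, because $n$ preserves $KW$. It vanishes for $x\in Y$ by Proposition~\ref{p:classes}(2), because the members of $KW$ crossing $Y$ form a union of $Y$--classes. Thus $f$ is $K$--invariant, and divides the vertices of $\ol X$ into two halfspaces. We call this partition $\ol W$. An edge of $X$ projects to an edge joining the two halfspaces exactly when it is dual to a member of $KW$. So $\ol W$ determines $KW$, and these partitions form a $\ol G$--invariant wallspace structure with finitely many orbits of walls.

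\begin{lemma}\label{l:qc}
The stabilizer of $\ol W$ is quasi-convex in $\ol G$, and has finitely many orbits of edges joining the two halfspaces.
\end{lemma}

\begin{proof}
An element of $G$ taking one edge dual to $W$ to another stabilizes $W$. Since $G$ has finitely many orbits of edges, this proves the second assertion, and shows that $\Stab(\ol W)$ acts cocompactly on the image of $\wh W$ in $\ol X$. Two vertices of that image lift to a taut pair $(a,b)$ with $a\in\wh W$, and then $b\in\wh W$ by Lemma~\ref{l:taut}. The geodesic from Lemma~\ref{l:wall}(4) projects to a geodesic which stays within $3C+\Delta$ of the image. As $\ol X$ is hyperbolic, the image is quasi-convex.
\end{proof}

\begin{proposition}\label{p:proper}
Two vertices of $\ol X$ at distance $\ell$ are separated by at least $\ell/(\Delta+1)$ of the partitions $\ol W$.
\end{proposition}

\begin{proof}
Lift the vertices to a taut pair $(x,y)$. Let $\mc H$ be the set of the $\ell$ hyperplanes separating $x$ from $y$, and call a wall $W$ \emph{odd} if $|W\cap\mc H|$ is odd. The carrier of each member of $\mc H$ meets a fixed geodesic from $x$ to $y$. So by Lemma~\ref{l:taut}, at most one wall in each $K$--orbit meets $\mc H$. The number we must estimate is therefore the number $w$ of odd walls. Call $Y$ \emph{large} if $d_Y(x,y)>L$.

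\smallskip
\emph{At most $w$ members of $\mc H$ cross no large complex.} Let $H$ be such a member. If its wall contained a second member $H'$ of $\mc H$, we could apply Lemma~\ref{l:wall}(1) with $a,b$ on the geodesic. Then $H$ would cross some $Y$ with $d_Y(x,y)\ge d_Y(a,b)\ge R-2C>L$. So the wall of $H$ meets $\mc H$ only in $H$. These walls are thus odd and distinct.

\smallskip
\emph{There are at most $w$ large complexes, each crossed by at most $\Delta$ members of $\mc H$.} Let $Y$ be large, and put $p=\pi_Y(x)$ and $q=\pi_Y(y)$. Tautness and Lemma~\ref{l:gate}(2) give $d(p,q)=d(p,N_Yq)$. In particular the number $d(p,q)$ of members of $\mc H$ crossing $Y$ is at most $\Delta$. Proposition~\ref{p:classes}(5) gives a $Y$--class $\sigma$ with $|\sigma\cap\mc H|$ odd and $d(\wh\sigma,\{p,q\})>2C$. Let $W_Y$ be the wall containing $\sigma$.

By Lemma~\ref{l:wall}(3), neither $p$ nor $q$ lies in $\pi_Y(\wh W_Y)$. A hyperplane $H\in\mc H$ which does not cross $Y$ separates $Y$ from $x$ or from $y$, so $\pi_Y(\wh H)$ contains $p$ or $q$, and hence $H\notin W_Y$. Therefore $W_Y\cap\mc H=\sigma\cap\mc H$, and $W_Y$ is odd.

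Suppose $W_{Y'}=W_Y$ for a large $Y'\ne Y$. By the previous paragraph the members of $\sigma\cap\mc H$ also cross $Y'$. So $\pi_Y(Y')$ meets $\wh\sigma$, and having diameter at most $C$, it contains neither $p$ nor $q$. By Lemma~\ref{l:gate}(3), the set $\pi_{Y'}(Y)$ lies within $2C$ of both $\pi_{Y'}(x)$ and $\pi_{Y'}(y)$. Then $d_{Y'}(x,y)\le4C\le L$, a contradiction. So the walls $W_Y$ are distinct.

\smallskip
The two counts together give $\ell\le w+\Delta w$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:fill}}
We use the following standard facts about Sageev's construction.

\begin{theorem}[{\cite[Theorem 3.1]{Sageev}, \cite[Theorems 1.4 and 7.12]{HrW}}]\label{t:sageev}
Let a hyperbolic group act properly and cocompactly on a connected graph, preserving a wallspace structure on its vertices with finitely many orbits of walls. Suppose each wall stabilizer is quasi-convex, and has finitely many orbits of edges joining the two halfspaces. Then the action on the dual CAT$(0)$ cube complex is cocompact. It is proper if the number of walls separating two vertices is at least a fixed positive multiple of their distance.
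\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:fill}]
By the choice of $R$, the $N_P$ avoid $F$ and $\ol G$ is hyperbolic. By Lemma~\ref{l:qc} and Proposition~\ref{p:proper}, Theorem~\ref{t:sageev} applies to the action on $\ol X$, so $\ol G$ is cubulated.
\end{proof}

\section{Proof of Theorem~\ref{t:special}}\label{s:end}

It remains to check the hypotheses of Lemma~\ref{l:criterion} for the action of $G$ on $X$.

\begin{lemma}\label{l:specialpartition}
The partition of the hyperplanes of $X$ into the sets $KW$ is special.
\end{lemma}

\begin{proof}
Let $H_1\ne H_2$ lie in walls $W_1,W_2$, and let $v\in\wh H_1\cap\wh H_2$. If $KW_1=KW_2$, then Lemma~\ref{l:taut} for the pair $(v,v)$ gives $W_1=W_2$. This contradicts Lemma~\ref{l:wall}(1) with $a=b=v$.

Suppose now that $KW_1$ crosses $KW_2$ but $H_1$ does not cross $H_2$. Choose crossing hyperplanes $J_i\in KW_i$ and a vertex $v'\in\wh J_1\cap\wh J_2$ with $d(v,v')$ as small as possible. Then $(v,v')$ is taut, so $J_i\in W_i$ by Lemma~\ref{l:taut}. We may assume that $J_1\ne H_1$.

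We claim that $J_1$ and $J_2$ cross a common $Y$ with $d_Y(v,v')\ge R-2C$. Suppose not. By Lemma~\ref{l:wall}(1), $J_1$ crosses some $Y_1$ with $d_{Y_1}(v,v')\ge R-2C$. Since $J_2$ does not cross $Y_1$, Lemma~\ref{l:cores} shows that $v\notin\wh J_2$, so $J_2\ne H_2$. Thus $J_2$ likewise crosses some $Y_2$ with $d_{Y_2}(v,v')\ge R-2C$, and $J_1$ does not cross $Y_2$. In particular $Y_1\ne Y_2$. As $\wh J_2$ contains $v'$ and meets $Y_2$, Lemma~\ref{l:cores} puts $\pi_{Y_1}(Y_2)$ in the $2C$--ball about $\pi_{Y_1}(v')$. Symmetrically, $\pi_{Y_2}(Y_1)$ lies in the $2C$--ball about $\pi_{Y_2}(v')$. The first inclusion gives $\pi_{Y_1}(v)\notin\pi_{Y_1}(Y_2)$, so by Lemma~\ref{l:gate}(3) the set $\pi_{Y_2}(Y_1)$ also lies in the $2C$--ball about $\pi_{Y_2}(v)$. Hence $d_{Y_2}(v,v')\le4C$. This contradiction proves the claim.

Let $Y$ be as in the claim, and put $p=\pi_Y(v)$. By Lemma~\ref{l:wall}(3), the $Y$--class of $J_i$ contains a hyperplane $E_i$ with $d(p,\wh E_i)\le2C$. These classes cross, so $E_1$ crosses $E_2$ by Proposition~\ref{p:classes}(4). Projecting $p$ to $\wh E_1$ and then to $\wh E_2$ gives a vertex $v''\in\wh E_1\cap\wh E_2$ with $d(p,v'')\le6C$. By Lemma~\ref{l:gate}(1),
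\[ d(v,v'')\le d(v,p)+6C<d(v,p)+d_Y(v,v')\le d(v,v'). \]
Since $E_i\in W_i$, this contradicts the choice of $v'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:special}]
The group $\ol G$ is hyperbolic and cubulated, so it is virtually special by Agol's theorem \cite[Theorem 1.1]{Agol}. In a virtually special hyperbolic group, every product of two quasi-convex subgroups is separable (\cite[Corollary 7.4]{HW08} and \cite[Theorem 1.1]{Min06}). By Lemma~\ref{l:qc} this applies to $\Stab(\ol W_1)\Stab(\ol W_2)$ for any walls $W_1,W_2$. The preimage of this set in $G$ is $\Stab(KW_1)\Stab(KW_2)$, which is therefore separable in $G$. The sets $KW$ form a $G$--invariant partition, which is special by Lemma~\ref{l:specialpartition}. By Lemma~\ref{l:criterion}, the action of $G$ on $X$ is virtually co-special.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013).

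\bibitem{AGM} I. Agol, D. Groves and J. F. Manning, \emph{Residual finiteness, QCERF and fillings of hyperbolic groups}, Geom. Topol. 13 (2009).

\bibitem{AGS} G. Arzhantseva, E. Guentner and J. \v Spakula, \emph{Coarse non-amenability and coarse embeddings}, Geom. Funct. Anal. 22 (2012).

\bibitem{Beh} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem{BHS} J. Behrstock, M. Hagen and A. Sisto, \emph{Hierarchically hyperbolic spaces I: curve complexes for cubical groups}, Geom. Topol. 21 (2017).

\bibitem{CM} M. Clay and J. Mangahas, \emph{Hyperbolic quotients of projection complexes}, Groups Geom. Dyn. 16 (2022).

\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).

\bibitem{DS} C. Dru\c tu and M. Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, with an appendix by D. Osin and M. Sapir, Topology 44 (2005).

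\bibitem{FW} D. Futer and D. T. Wise, \emph{Cubulating random quotients of hyperbolic cubulated groups}, arXiv:2106.04497.

\bibitem{GM22} D. Groves and J. F. Manning, \emph{Specializing cubulated relatively hyperbolic groups}, J. Topol. 15 (2022); arXiv:2008.13677.

\bibitem{GM23} D. Groves and J. F. Manning, \emph{Hyperbolic groups acting improperly}, Geom. Topol. 27 (2023).

\bibitem{HW08} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).

\bibitem{HW10} F. Haglund and D. T. Wise, \emph{Coxeter groups are virtually special}, Adv. Math. 224 (2010).

\bibitem{HrW} G. C. Hruska and D. T. Wise, \emph{Finiteness properties of cubulated groups}, Compos. Math. 150 (2014).

\bibitem{Min06} A. Minasyan, \emph{Separable subsets of GFERF negatively curved groups}, J. Algebra 304 (2006).

\bibitem{Min12} A. Minasyan, \emph{Hereditary conjugacy separability of right angled Artin groups and its applications}, Groups Geom. Dyn. 6 (2012).

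\bibitem{MZ} A. Minasyan and P. Zalesskii, \emph{Virtually compact special hyperbolic groups are conjugacy separable}, Comment. Math. Helv. 91 (2016).

\bibitem{Reyes} E. Oreg\'on-Reyes, \emph{On cubulated relatively hyperbolic groups}, Geom. Topol. 27 (2023); arXiv:2003.12702.

\bibitem{Osin} D. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007).

\bibitem{Sageev} M. Sageev, \emph{Codimension-1 subgroups and splittings of groups}, J. Algebra 189 (1997).

\bibitem{SW} M. Sageev and D. T. Wise, \emph{Cores for quasiconvex actions}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem{Serre} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{Wise} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
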